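\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\cE{\mathcal E}
\def\g{\boldsymbol{\mathfrak g}}
\def\BG{\boldsymbol G}
\def\BK{\boldsymbol K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The hydrogen atom and algebraic families]
{The hydrogen atom and algebraic families:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag showed that the spectrum and the solution spaces of the planar
hydrogen atom can be recovered from the Jantzen quotients of an algebraic
family of Harish-Chandra modules. We deduce his theorems from a single
factorization of the Schr\"odinger operator. The proof uses no
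classification of modules or of unitary representations and no special
functions. One power series gives the representations of all three hidden
symmetry groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

The energy levels of the hydrogen atom are more degenerate than rotational
invariance can explain. Pauli \cite{Pau} traced this to the Runge--Lenz
vector, and Fock \cite{Foc} and Bargmann \cite{Bar} to an action of
$SO(4)$. Bander and Itzykson \cite{BI} treated arbitrary dimension and both
signs of the energy; for zero energy in the plane see \cite{TC}. Subag
\cite{Sub} found that in the plane all these groups and representations
come from algebraic families in the sense of \cite{BHSa,BHSb}. Higson and
Subag \cite{HS} extended this to three dimensions, and Bernstein and Subag
\cite{BS} recently gave an intrinsic description of the family of Lie
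algebras in every dimension.

Our aim is a short, self-contained proof of the four theorems of
\cite{Sub}. Fix $k>0$, let $(r,\varphi)$ be polar coordinates on
$\R^2\setminus\{0\}$, and put
\[
H=-\tfrac12(\partial_{xx}+\partial_{yy})-\frac kr,\qquad
E_m=-\frac{k^2}{2(m+\frac12)^2}\quad(m=0,1,2,\dots).
\]
The Friedrichs extension of $H$ has spectrum
\begin{equation}\label{spec}
\Spec(H)=\cE_b\cup[0,\infty),\qquad \cE_b=\{E_0,E_1,\dots\}.
\end{equation}
This classical formula is taken as known in \cite{Sub}. For completeness
we prove it in Section \ref{s:spec}.

The angular momentum $L$ and the Runge--Lenz operators $A_x,A_y$ span a Lie
algebra $\g$ over $\C[E]$, where $E$ acts as $H$. With the constant family
$\BK$ of fiber $O(2,\C)$ it forms a family of Harish-Chandra pairs, which
has the real structure $\sigma(X)=-X^*$. We write $\lambda\in\C$ for a value
of the indeterminate $E$.

\begin{theorem}[{\cite[Theorem III.1]{Sub}}]\label{t1}
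For real $\lambda$, the visible symmetry of $H\psi=\lambda\psi$ is
$\BK|_\lambda^\sigma=O(2)$, and its infinitesimal hidden symmetry is
$\g|_\lambda^\sigma$. The family $\g$ and its real structure lift to an
algebraic family of groups $\BG\supset\BK$, and $\BG|_\lambda^\sigma$ is
isomorphic to $SO(2,1)$, $O(2)\ltimes\R^2$ or $SO(3)$ according as
$\lambda>0$, $\lambda=0$ or $\lambda<0$.
\end{theorem}

By a \emph{Coulomb family} we mean a quasi-admissible, generically
irreducible family of $(\g,\BK)$-modules on which the regularized Casimir
$\Omega=A_x^2+A_y^2-EL^2$ acts by $\omega=-\frac E4-\frac{k^2}2$. In the
next three theorems $\F$ is any Coulomb family.

\begin{theorem}[{\cite[Theorem IV.1]{Sub}}]\label{t2}
The fiber $\F|_\lambda$ is reducible if and only if $\lambda\in\cE_b$.
\end{theorem}

\begin{theorem}[{\cite[Theorem IV.2]{Sub}}]\label{t3}
The fiber $\F|_\lambda$ has a nonzero infinitesimally unitary Jantzen
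quotient if and only if $\lambda\in\Spec(H)$. It then has exactly one,
denoted $Q_\lambda$. The Jantzen filtration of $\F|_\lambda$ is nontrivial
if and only if $\lambda\in\cE_b$.
\end{theorem}

\begin{theorem}[{\cite[Theorem IV.3]{Sub}}]\label{t4}
For $\lambda\in\Spec(H)$, the module $Q_\lambda$ integrates to an
irreducible unitary representation of the identity component $G_\lambda$ of
$\BG|_\lambda^\sigma$. This representation is isomorphic to the completed
space $Sol(\lambda)$ of physical solutions.
\end{theorem}

Subag states the last two theorems for the two Coulomb families generated
in weight zero, and remarks that his analysis applies to the others. We do
not need to distinguish them.

The proof rests on the polynomials
\[
c_n(E)=k^2+2(n+\tfrac12)^2E\qquad(n\in\Z).
\]
They satisfy $c_{-n-1}=c_n$, and for $n\ge0$ the polynomial $c_n$ is a
positive multiple of $E-E_n$. Raising the angular momentum from $n$ to
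$n+1$ and lowering it again multiplies a vector by $c_n$, both in $\F$ and
in the space of solutions. The zeros of the $c_n$ then give the reducibility
points, their signs give unitarity, and their growth in $n$ gives
integrability.

The tools are classical. The factorization is that of Schr\"odinger and of
Infeld and Hull \cite{IH}; for its relation to the planar Runge--Lenz vector
see \cite{LHZ}. The recursion in Section \ref{s:jantzen} is essentially the
one in \cite{Sub}. The equations for $\BG$ and the idea of letting $\g$ act
on all regular solutions appear, in dimension three, in \cite{HS}. The
series in Section \ref{s:int} is an elementary case of the method of
analytic vectors \cite{HC,Nel}. Section \ref{s:compare} lists what the
present argument removes from the earlier ones.

\section{Algebraic families}

This section contains only definitions, taken from \cite{BHSa,BHSb,Sub}.

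\subsection{Families of groups, Lie algebras and modules}

Over the affine line, a family of groups is a smooth group scheme, and a
family of Lie algebras is a Lie algebra over $\C[E]$ that is free as a
module. A family of $(\g,\BK)$-modules is a flat $\C[E]$-module $\F$ with
compatible actions of $\g$ and $O(2,\C)$. Its fibers are
$\F|_\lambda=\F/(E-\lambda)\F$, and it is the direct sum of its weight
spaces $\F_n$, $n\in\Z$, for $SO(2,\C)$. It is \emph{quasi-admissible} if
each $\F_n$ is free of finite rank, and \emph{generically irreducible} if
all but countably many fibers are irreducible.

\subsection{Real structures and Jantzen quotients}

An intertwining operator from $\F$ to its $\sigma$-twisted dual is the same
as an \emph{invariant form} on $\F$. This is an $O(2)$-invariant
$\C[E]$-valued form, sesquilinear with respect to conjugation of
coefficients, such that
\[
\langle Xf,f'\rangle=-\langle f,\sigma(X)f'\rangle\qquad(X\in\g).
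\]
As in \cite{BHSb}, we also allow values in $\C(E)$.

Fix a nonzero invariant form. The $j$th term $\F|_\lambda^j$ of the
\emph{Jantzen filtration} is the image in $\F|_\lambda$ of
\[
\{f\in\F:\ \ord_\lambda\langle f,f'\rangle\ge j\text{ for all }f'\in\F\}.
\]
The \emph{Jantzen quotients} are the modules
$\F|_\lambda^j/\F|_\lambda^{j+1}$, and the filtration is \emph{trivial} if
each term is $0$ or $\F|_\lambda$. For real $\lambda$, evaluating
$(E-\lambda)^{-j}\langle f,f'\rangle$ at $\lambda$ gives a form on the $j$th
quotient. The quotient is \emph{infinitesimally unitary} if a scalar
multiple of this form is positive definite. For nonreal $\lambda$ the fiber
of $\g$ is not preserved by $\sigma$, and no quotient is infinitesimally
unitary.

\section{The family of Harish-Chandra pairs}

\subsection{The infinitesimal hidden symmetry}

In the normalization of \cite{Sub},
\[
L=y\partial_x-x\partial_y,\qquad
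A_x=\frac i{\sqrt2}\Bigl(x\partial_{yy}-y\partial_{xy}
-\tfrac12\partial_x+\frac{kx}r\Bigr),
\]
and $A_y$ is $A_x$ with $x$ and $y$ exchanged. Put
$J=iL=-i\partial_\varphi$, whose eigenvalues are the weights, and
$B_\pm=-i\sqrt2\,(A_x\pm iA_y)$. Expanding both sides shows that
\begin{equation}\label{B}
B_\pm=(\partial_x\pm i\partial_y)(\tfrac12\pm J)+ke^{\pm i\varphi}.
\end{equation}
So on functions of a fixed weight, $B_\pm$ is a \emph{first order operator
with bounded coefficients}.

\begin{lemma}\label{l:fact}
The operators $B_\pm$ change the weight by $\pm1$, are formally adjoint to
each other, and commute with $H$. With $E=H$, for all $n\in\Z$,
\begin{equation}\label{ladder}
B_-B_+=c_n\ \text{ in weight }n,\qquad
B_+B_-=c_n\ \text{ in weight }n+1.
\end{equation}
\end{lemma}

\begin{proof}
Write a function of weight $n$ as $r^{-1/2}u(r)e^{in\varphi}$. In terms of
$u$, the measure is a constant times $dr$, and
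\begin{equation}\label{radial}
2H=-\partial_r^2+\frac{n^2-\frac14}{r^2}-\frac{2k}r.
\end{equation}
Let $\nu=n+\frac12$ and $W=k-\nu^2/r$. We have
$\partial_x\pm i\partial_y=e^{\pm i\varphi}(\partial_r\mp J/r)$. Hence $B_+$
maps weight $n$ to weight $n+1$ by $W+\nu\partial_r$, and $B_-$ maps back by
its formal adjoint $W-\nu\partial_r$. The two products are
\[
(W\mp\nu\partial_r)(W\pm\nu\partial_r)
=k^2+\nu^2\Bigl(-\partial_r^2+\frac{\nu^2\mp\nu}{r^2}-\frac{2k}r\Bigr).
\]
Since $\nu^2-\nu=n^2-\frac14$ and $\nu^2+\nu=(n+1)^2-\frac14$, this is
\eqref{ladder}. In weight $n$ we now get
$B_+c_n(H)=B_+B_-B_+=c_n(H)B_+$. As $c_n$ has degree one, $B_+$ commutes
with $H$, and so does its adjoint.
\end{proof}

Let $\g$ be the $\C[H]$-span of $J,B_+,B_-$. These form a basis, since they
shift weights by different amounts and, as principal symbols show, none is
killed by a nonzero polynomial in $H$. Lemma \ref{l:fact} gives
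$[J,B_\pm]=\pm B_\pm$ and $[B_+,B_-]=-4EJ$. Equivalently,
\begin{equation}\label{brackets}
[L,A_x]=A_y,\qquad [A_y,L]=A_x,\qquad [A_x,A_y]=-EL.
\end{equation}
In the enveloping algebra, $\Omega=EJ^2-\frac14(B_+B_-+B_-B_+)$, whence
\[
B_\mp B_\pm=k^2+2(J\pm\tfrac12)^2E-2(\Omega-\omega).
\]
Thus \emph{$\Omega$ acts on a family by $\omega$ exactly when
\eqref{ladder} holds in it.}

\subsection{The visible symmetries and the family of groups}

The action of $O(2)$ on the plane induces an action of $\BK$ on $\g$. The
reflection $s(x,y)=(x,-y)$ exchanges $B_+$ with $B_-$ and sends $J$ to
$-J$. (The action in \cite{Sub} differs by the inner automorphism
$h\mapsto\det(h)h$ of $O(2,\C)$, which affects nothing.) By Lemma
\ref{l:fact}, $\sigma$ fixes $L$, $A_x$ and $A_y$.

\begin{proof}[Proof of Theorem \ref{t1}]
The visible symmetry is the group $O(2)$ just described. The infinitesimal
hidden symmetry is the real Lie algebra with the relations
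\eqref{brackets} at $E=\lambda$, and this is $\g|_\lambda^\sigma$.

Put $D=\diag(1,1,-E)$ and $\BG=\{g\in SL_3: gDg^t=D\}$, with complex
conjugation as real structure. Embed $\BK$ by $h\mapsto\det(h)\diag(h,1)$.
In every fiber, the traceless solutions of $XD+DX^t=0$ have the basis
\[
e_{21}-e_{12},\qquad e_{13}+Ee_{31},\qquad e_{23}+Ee_{32},
\]
where $e_{ij}$ are the matrix units. These matrices are real, satisfy
\eqref{brackets}, and transform under $\BK$ as $L,A_x,A_y$ do.

Among the six equations $gDg^t=D$, the one in position $(3,3)$ follows from
the others by taking determinants. So $\BG$ is cut out of $SL_3$ by five
equations, while by translation all tangent spaces of its fibers have
dimension $3=8-5$. By the Jacobian criterion $\BG$ is smooth over the line.

For real $\lambda\ne0$, the real points form the special orthogonal group
of $\diag(1,1,-\lambda)$. For $\lambda=0$ they are the matrices
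$\det(h)\left(\begin{smallmatrix}h&v\\0&1\end{smallmatrix}\right)$ with
$h\in O(2)$ and $v\in\R^2$.
\end{proof}

\section{The families of Harish-Chandra modules}

\subsection{Concrete families and their reducibility points}

\begin{lemma}\label{l:basis}
A Coulomb family has a basis $f_n\in\F_n$, $n\in\Z$, such that
$sf_n=\epsilon f_{-n}$ for a fixed sign $\epsilon$ and, for $n\ge0$,
\[
B_+f_n=a_nf_{n+1},\qquad B_-f_{n+1}=b_nf_n,\qquad \{a_n,b_n\}=\{1,c_n\}.
\]
\end{lemma}

\begin{proof}
Choose $\lambda\notin\cE_b$ with $\F|_\lambda$ irreducible. By
\eqref{ladder}, $B_\pm$ are bijections between consecutive weight spaces of
this fiber, so $s$ has an eigenvector $v$ of weight $0$. The vectors
$B_\pm^jv$, $j\ge0$, span a submodule, hence the whole fiber. Therefore
every $\F_n$ has rank one.

Choose generators $f_n$ for $n\ge0$. Then $a_nb_n=c_n$ has degree one, so
one factor is a nonzero constant. Rescale $f_1,f_2,\dots$ in turn to make
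these constants $1$. Finally $sf_0=\epsilon f_0$ with $\epsilon^2=1$, and we
put $f_{-n}=\epsilon sf_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A submodule of $\F|_\lambda$ is spanned by the $f_n$ that it contains. If
$\lambda\notin\cE_b$, no $a_n$ or $b_n$ vanishes at $\lambda$, and the fiber
is irreducible. If $\lambda=E_m$, then $a_m$ or $b_m$ vanishes at $\lambda$.
The weights $|n|\le m$ span a submodule in the first case, and the weights
$|n|>m$ do in the second.
\end{proof}

Conversely, any choice of $\epsilon,a_n,b_n$ as in Lemma \ref{l:basis},
extended to negative weights by $sB_\pm=B_\mp s$, satisfies \eqref{ladder}.
By the proof just given it defines a Coulomb family. This family is
generated by $\F_0$ exactly when all $a_n=1$, which leaves the two families
$\epsilon=\pm1$ of \cite{Sub}.

\subsection{The Jantzen filtration and its Hermitian forms}\label{s:jantzen}

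Put $I_\lambda=\Z$ for $\lambda\ge0$, and $I_\lambda=\{-m,\dots,m\}$ for
$\lambda=E_m$. The next proof also shows that $I_\lambda$ is the set of
weights of $Q_\lambda$.

\begin{proof}[Proof of Theorem \ref{t3}]
A sesquilinear form is invariant if and only if the $f_n$ are orthogonal
and the functions $h_n=\langle f_n,f_n\rangle$ satisfy $h_{-n}=h_n$ and
$a_nh_{n+1}=b_nh_n$ for $n\ge0$. So $h_0\ne0$ may be chosen freely, and
\[
h_{n+1}/h_n=c_n^{\pm1}.
\]
The $j$th Jantzen quotient has as a basis the $f_n$ with
$\ord_\lambda h_n=j$. If $\lambda\notin\cE_b$, all these orders are equal
and the filtration is trivial. If $\lambda=E_m$, the order changes exactly
between $|n|=m$ and $|n|=m+1$. There are then two nonzero quotients, with
weights $|n|\le m$ and $|n|>m$.

Within a quotient, consecutive diagonal entries of the form have ratio
$c_n(\lambda)^{\pm1}$. So the quotient is infinitesimally unitary if and
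only if $\lambda>E_n$ whenever $n\ge0$ and $n,n+1$ are both among its
weights. The finite-dimensional quotient at $E_m$ passes this test. An
infinite-dimensional quotient contains all large weights, and $E_n$
increases to $0$, so it passes exactly when $\lambda\ge0$. Now compare with
\eqref{spec}.
\end{proof}

\subsection{The physical solutions}

Let $\lambda\in\Spec(H)$. A solution of $H\psi=\lambda\psi$ is
\emph{regular} if it is bounded near the origin. Let $P_\lambda$ be the span
of the regular solutions of the form $R(r)e^{in\varphi}$, required to be
square-integrable if $\lambda<0$. These are the $SO(2)$-finite
\emph{physical solutions}.

The space $Sol(\lambda)$ is the completion of $P_\lambda$ in an invariant
inner product, with the unitary action of $G_\lambda$ whose derivative on
$P_\lambda$ is given by $L,A_x,A_y$. We do not assume that this inner
product and this action exist. We shall construct both and show that they
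are unique, the former up to scale.

\begin{proposition}\label{p:sol}
The space $P_\lambda$ is stable under $\g|_\lambda$. Its weights are the
elements of $I_\lambda$, each with multiplicity one.
\end{proposition}

\begin{proof}
The equation for $R$ has a regular singular point at $0$ with exponents
$\pm n$. So the regular solutions of weight $n$ are the multiples of
$r^{|n|}g(r)e^{in\varphi}$, where $g$ is a real convergent power series with
$g(0)=1$. Such a function has bounded gradient near the origin. By
\eqref{B} and Lemma \ref{l:fact}, $B_\pm$ therefore send it to regular
solutions. This settles the case $\lambda\ge0$.

Let $\lambda=E_m$ and $\nu=m+\frac12$. The operator $W+\nu\partial_r$ kills
$u=r^\nu e^{-kr/\nu}$. In other words, $B_+$ kills
\[
\psi_m=r^me^{-kr/\nu}e^{im\varphi},
\]
and so $H\psi_m=E_m\psi_m$ by \eqref{ladder}. The module generated by
$\psi_m$ consists of regular solutions that decay exponentially. It contains
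every weight in $I_\lambda$, since $c_n(E_m)\ne0$ for $-m\le n<m$.

It remains to exclude $|n|>m$. In that case $n^2-\frac14>\nu^2$, so by
\eqref{radial} the function $u=r^{|n|+1/2}g$ satisfies $u''=qu$ with
\[
q=\frac{n^2-\frac14}{r^2}-\frac{2k}r+\frac{k^2}{\nu^2}
>\Bigl(\frac\nu r-\frac k\nu\Bigr)^2\ge0.
\]
Since $u$ and $u'$ are positive near $0$, they stay positive. Hence $u$ is
not square-integrable.
\end{proof}

\subsection{From Jantzen quotients to group representations}\label{s:int}

Let $V$ be either $Q_\lambda$ or $P_\lambda$. In both cases $V$ satisfies
\eqref{ladder} at $E=\lambda$ and has the weights $I_\lambda$, each once.
Whenever $n,n+1\in I_\lambda$ we have $c_n(\lambda)>0$. Starting from any
$v_0\neq0$ of weight $0$, we can therefore choose a basis of weight vectors
$v_n$ such that, for these $n$,
\begin{equation}\label{model}
B_+v_n=\sqrt{c_n(\lambda)}\,v_{n+1},\qquad
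B_-v_{n+1}=\sqrt{c_n(\lambda)}\,v_n.
\end{equation}
Indeed, the first formula fixes the scaling and the second follows from
\eqref{ladder}. Thus $Q_\lambda$ and $P_\lambda$ are isomorphic irreducible
$\g|_\lambda$-modules. An inner product on $V$ makes $\g|_\lambda^\sigma$
skew-symmetric if and only if the $v_n$ are orthogonal and of equal length.
We take them orthonormal.

\begin{proposition}\label{p:int}
The completion of $V$ carries a unique unitary representation $\pi$ of
$G_\lambda$ with $\frac d{dt}\pi(\exp tX)v\big|_{t=0}=Xv$ for all $v\in V$
and $X\in\g|_\lambda^\sigma$. It is irreducible, and $V$ is its space of
$SO(2)$-finite vectors.
\end{proposition}

\begin{proof}
The coefficients in \eqref{model} are $O(|n|+1)$. So for a suitable norm on
$\g|_\lambda$ we have $\|Xv\|\le N|X|\,\|v\|$ whenever $v$ involves only
weights $|n|<N$, for every integer $N\ge1$. Since $X$ changes weights by at
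most one,
\begin{equation}\label{bound}
\|X^jv\|\le N(N+1)\cdots(N+j-1)\,|X|^j\,\|v\|.
\end{equation}
Hence $e^Xv=\sum_jX^jv/j!$ is dominated by the series for
$(1-|X|)^{-N}\|v\|$. It is analytic in $X$ on the ball $|X|<1$, which does
not depend on $v$.

Let $X,Y$ range over a ball about $0$ in $\g|_\lambda^\sigma$, of radius
less than $1$, so small that $Z=\log(\exp X\exp Y)$ is analytic in $(X,Y)$
and $|Z|<1$. For $v,w\in V$,
\[
\langle e^Yv,e^{-X}w\rangle
=\sum_{j,l}\frac{\langle X^jY^lv,w\rangle}{j!\,l!}
=\langle e^Zv,w\rangle .
\]
The first equality is skew-symmetry. The second holds because both sides
are analytic in $(X,Y)$ and have the same Taylor series, by the formal
Baker--Campbell--Hausdorff identity. Taking $X=-Y$ shows that $e^Y$ extends
to an isometry. Taking $Y=0$ shows that $(e^{-X})^*=e^X$. The identity now
reads $e^Xe^Y=e^Z$.

So $\exp X\mapsto e^X$ is a strongly continuous local unitary
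representation. By the monodromy principle it extends to the universal
cover of $G_\lambda$. The surface $G_\lambda/SO(2)$ is a sphere, a plane or
a hyperbolic plane, hence simply connected. Therefore the loop $\exp tL$,
$0\le t\le2\pi$, generates $\pi_1(G_\lambda)$. As $\exp tL$ acts on $v_n$ by
$e^{-int}$, the representation descends to $G_\lambda$, and its
$SO(2)$-finite vectors are those of $V$.

For any $\pi$ as in the statement, the $j$th derivative of
$\pi(\exp tX)v$ is $\pi(\exp tX)X^jv$. Taylor's formula and \eqref{bound}
then give $\pi(\exp X)v=e^Xv$ for $|X|<1$, which proves uniqueness.
Finally, a nonzero closed invariant subspace contains some $v_n$, by
projection onto a weight. By differentiation it contains all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Matching the bases \eqref{model} gives an isometric isomorphism
$Q_\lambda\to P_\lambda$. By Proposition \ref{p:int} both completions are
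irreducible unitary representations of $G_\lambda$, and by uniqueness the
isomorphism intertwines them.
\end{proof}

\section{Discussion}

\subsection{Comparison with the earlier proofs}\label{s:compare}

In \cite{Sub}, the weights and multiplicities of $\F$ are deduced from the
classification of families in \cite{BHSa} and that of irreducible
admissible modules. Lemma \ref{l:basis} replaces both. The sign computation
behind Theorem \ref{t3} is the same here as there, but we need only the
ratio of consecutive norms, and the dual family is never constructed.

The largest saving is in Theorem \ref{t4}. The proof in \cite{Sub} has three
cases. It uses a theorem of Harish-Chandra and Lepowsky, the unitary dual of
$SO(2,1)$, and Mackey's description of the dual of the Euclidean group. It
then relies on \cite{BI,TC} to identify the representations on the solution
spaces. Integration to the simply connected group by Nelson's theorem, as
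in \cite{BHSb}, is mentioned there as an alternative. In dimension three,
\cite{HS} works with the solutions directly, but develops a classification
theorem and a second family, of singular solutions, paired with the first
by the Wronskian. None of this is used here. Formula \eqref{B} makes it
evident that regular solutions are preserved, a count of weights identifies
the module, and one series integrates it.

\subsection{Spectral theory considerations}\label{s:spec}

We end by deriving \eqref{spec} from Lemma \ref{l:fact}, using the
commutation method \cite{Dei}. The two sets compared in Theorem \ref{t3}
thus have a common source.

\begin{proof}[Proof of \eqref{spec}]
By Lemma \ref{l:fact}, $H\ge E_0$ on $C_c^\infty(\R^2\setminus\{0\})$. Let
$H_n$ be the part of its Friedrichs extension in the weight space $L^2_n$.
The reflection identifies $H_{-n}$ with $H_n$, so $\Spec(H)$ is the closure
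of $\bigcup_{n\ge0}\Spec(H_n)$.

The space $C_c^\infty(\R^2\setminus\{0\})$ is dense in the Sobolev space
$W^{1,2}(\R^2)$. By the Fourier transform, the closures of
$\partial_x+i\partial_y$ and $-(\partial_x-i\partial_y)$ therefore have
domain $W^{1,2}$ and are adjoint to each other. Fix $n\ge0$. By \eqref{B},
the closures of $B_+\colon L^2_n\to L^2_{n+1}$ and
$B_-\colon L^2_{n+1}\to L^2_n$ are an adjoint pair $T,T^*$ as well. Comparing
closed quadratic forms in \eqref{ladder} gives
\[
c_n(H_n)=T^*T,\qquad c_n(H_{n+1})=TT^*.
\]
Hence $H_n\ge E_n$. By polar decomposition, $T^*T$ and $TT^*$ have the same
nonzero spectrum, so the spectra of $H_n$ and $H_{n+1}$ agree away from
$E_n$. A point of $\Spec(H_n)\setminus\cE_b$ thus lies in
$\Spec(H_N)\subset[E_N,\infty)$ for every $N\ge n$, and is nonnegative. This
shows that $\Spec(H)$ lies in the closed set $\cE_b\cup[0,\infty)$.

Conversely, $\psi_m$ belongs to $W^{1,2}$ and is killed by $B_+$, so $E_m$
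is an eigenvalue. For $p\in\R$ and
$0\ne\chi\in C_c^\infty(\R^2\setminus\{0\})$, the functions
$\phi_t=e^{ipx}\chi(x/t,y/t)$ satisfy
$\|(H-p^2/2)\phi_t\|=O(t^{-1})\|\phi_t\|$ as $t\to\infty$. So
$[0,\infty)\subset\Spec(H)$.
\end{proof}

\end{document}
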